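\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\Roman{enumi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title[Sums of squares on noncommutative tori]
{Sums of squares and their denominators: the case of noncommutative tori}
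\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14P99, 46L87; Secondary: 11E25, 16E60, 47A68.}
\keywords{Positivstellensatz, Cassels--Pfister theorem, noncommutative torus, hereditary ring.}

\begin{abstract}
We study sums of Hermitian squares of Laurent polynomials on a noncommutative torus in which no two independent monomials commute. This covers almost every torus in each dimension and all irrational rotation algebras. By factoring the bounded elements of the skew field of fractions, we prove a theorem of Cassels--Pfister type: a polynomial matrix which is a sum of squares of fractions is a sum of squares of polynomials. This happens exactly when the matrix lies between two positive multiples of such a sum. We deduce that the noncommutative forms of Artin's theorem proposed by Savchuk and Schm\"udgen, including the most general one, all certify the same elements. As an application we find the polynomials in the Harper operator which have a certificate.
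\end{abstract}
\maketitle

\section{Introduction}\label{s1}
The subject of this paper is the complex $*$-algebra $\cA$ generated by unitary elements $U_1,\dots,U_n$ subject to
\begin{equation}\label{rel}
U_jU_k=e^{2\pi i\theta_{jk}}U_kU_j,\qquad 1\le j,k\le n,
\end{equation}
where $\Theta=(\theta_{jk})$ is a real skew-symmetric matrix. Its elements are the Laurent polynomials on a noncommutative torus. Inequalities between them occur in the spectral theory of the Harper operator (see \cite{BZ}) and in the study of spectral gaps of groups (see \cite{Oz}). The simplest certificate for an inequality $c\ge0$ is membership of $c$ in the cone
\[
\Sigma(\cA)=\{a_1^*a_1+\dots+a_N^*a_N\,:\,N\ge1,\ a_j\in\cA\}.
\]
We ask which elements have such a certificate, and which further ones acquire a certificate when denominators are allowed.\\

The commutative case $\Theta=0$ shows what to expect. By Artin's theorem \cite{Ar}, for every nonnegative trigonometric polynomial $c$ there is a nonzero $b$ with $b^*cb\in\Sigma(\cA)$. For $n=1$ the denominator $b$ is superfluous, by the Fej\'er--Riesz theorem. More generally, the theorem of Cassels \cite{Ca} and Pfister \cite{Pf} removes denominators from representations of one-variable polynomials by quadratic forms; see \cite{Ti} for central simple algebras. Scheiderer proved that $b$ is superfluous also for $n=2$ \cite{Sc2}, and that it is needed for $n\ge3$ \cite{Sc1}.\\

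In the noncommutative setting there are several candidates for Artin's theorem; see \cite{Sm}. Savchuk and Schm\"udgen \cite{SS} arranged them in four types. For a nonnegative element $c$ of a domain these read:
\begin{enumerate}
\item $c$ is a sum of squares;
\item $b^*cb$ is a sum of squares for some $b\ne0$;
\item $cs$ is a sum of squares for some nonzero sum of squares $s$ which commutes with $c$;
\item $cs_1\cdots s_k=t_1\cdots t_l$, where the $s_j$ are nonzero sums of squares which commute with $c$ and with each other, and the $t_j$ are commuting sums of squares.
\end{enumerate}
They also introduced a form in which these operations are iterated, and regarded it as probably the most general one. In free algebras type (I) already suffices \cite{He}, \cite{Mc}; for free rational functions see \cite{Vo} and \cite{JKV}. Elsewhere the types differ. In the Weyl algebra there are nonnegative elements which are not sums of squares but have a certificate of type (III). In a cyclic algebra, commuting factors can succeed where type (II) fails. Both examples are from \cite{SS}. For the algebra \eqref{rel}, the Archimedean Positivstellensatz (see \cite{Sm}) gives type (I) for \emph{strictly} positive elements, but it says nothing about elements with $0$ in the spectrum.\\

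We solve the certification problem, for all these forms at once, under the assumption that no two independent monomials commute. Let $\cD$ be the skew field of fractions of $\cA$. We prove that
\begin{equation}\label{CP}
\cA\cap\Sigma(\cD)=\Sigma(\cA),
\end{equation}
and that a Hermitian element $c\in\cA$ belongs to this cone if and only if
\begin{equation}\label{crit}
s\le c\le\kappa s\quad\text{for some }s\in\Sigma(\cA)\text{ and }\kappa\ge1 .
\end{equation}
Both statements hold for matrices as well (Theorem \ref{main}). Moreover, every form of certificate in \cite{SS} is equivalent to \eqref{crit} (Theorem \ref{general}). In contrast with the commutative case, there is no restriction on $n$. The reason is that these tori have homological dimension one, whatever the number of generators. As a result, bounded fractions have no points of indeterminacy.

What governs the problem is therefore the largest number $d$ of independent commuting monomials. Our assumption is $d=1$, and we show that \eqref{CP} is false whenever $d\ge3$. The case $d=2$, which contains Scheiderer's theorem, is not decided here. The open problems listed in \cite{SS} concern other algebras, notably the Weyl algebra and enveloping algebras, and we do not address them.\\

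The sections run as follows. Section \ref{s2} collects known facts about $\cA$ and $\cD$. Bounded fractions are factored in Section \ref{s3}. Section \ref{s4} contains the proofs of \eqref{CP} and \eqref{crit}, and Section \ref{s5} extends them to general denominators. Section \ref{s6} shows what goes wrong for $d\ge2$. In the final section we work out the example of the Harper operator.

\section{The algebra $\cA$ and its skew field of fractions}\label{s2}
The monomials $U^m=U_1^{m_1}\cdots U_n^{m_n}$, $m\in\ZZ^n$, form a basis of $\cA$. The product $U^mU^{m'}$ is a unimodular multiple of $U^{m+m'}$, and
\[
U^mU^{m'}=e^{2\pi i\,m^{T}\Theta m'}U^{m'}U^m .
\]

\begin{definition}
The number $d(\Theta)$ is the largest rank of a subgroup $L\subset\ZZ^n$ such that the monomials $U^m$, $m\in L$, commute with each other.
\end{definition}

\begin{example}
Suppose that $1$ and the numbers $\theta_{jk}$, $j<k$, are linearly independent over $\mathbb{Q}$. If
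\[
m^T\Theta m'=\sum_{j<k}\theta_{jk}(m_jm'_k-m_km'_j)
\]
is an integer, then $m$ and $m'$ are proportional. Hence $d(\Theta)=1$ for almost every $\Theta$. When $n=2$, we have $d(\Theta)=1$ if and only if $\theta_{12}$ is irrational.
\end{example}

The algebra $\cA$ is an iterated skew Laurent extension of $\CC$, and so it is a Noetherian domain. It has a skew field of fractions $\cD$, to which the involution extends. Any finitely many elements of $\cD$ have a common left denominator and a common right denominator. We rely on the following theorem of Brookes \cite{Br}; earlier cases are due to Jategaonkar \cite{Ja} and to McConnell and Pettit \cite{MP}.

\begin{theorem}\label{brookes}
For every field $\FF\supset\CC$, the global dimension of $\cA\otimes_\CC\FF$ equals $d(\Theta)$. In particular, if $d(\Theta)=1$, then $\cA\otimes_\CC\FF$ is hereditary: all submodules of its free modules are projective.
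\end{theorem}

Let $\tau(a)$ be the coefficient of $U^0$ in $a$. The completion of $\cA$ in the norm $\tau(a^*a)^{1/2}$ is $\ell_2(\ZZ^n)$, with the orthonormal basis $\delta_m=U^m$, and $\cA$ acts there by left multiplication. All norms, spectra and inequalities refer to this action. We write $\bA$ and $\bM$ for the $C^*$-algebra and the von Neumann algebra generated by $\cA$. The functional $\tau$ extends to a faithful normal trace on $\bM$.

The closed densely defined operators affiliated with $\bM$ form a $*$-algebra $\bU\supset\bM$, in which every injective operator is invertible; see \cite[Chapter 8]{Lu}. The same holds for square matrices over $\bM$. For a rectangular matrix $X$ over $\bU$, the map $Y\mapsto X^*YX$ preserves the order, and $X$ is bounded if and only if $X^*X$ is.

The next two lemmas are known and hold for every $\Theta$. For the first see Linnell \cite{Li1}; the counting argument is that of Elek \cite{El}. The second is the Archimedean Positivstellensatz, proved here with Dritschel's device of inverting a Ces\`aro mean \cite{Dr}.

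\begin{lemma}\label{inj}
Every nonzero $a\in\cA$ is injective on $\ell_2(\ZZ^n)$. Consequently $\cD$ is a $*$-subalgebra of $\bU$.
\end{lemma}
\begin{proof}
Let $S\subset\ZZ^n$ be the support of $a$. Let $\Pi\in\bM$ be the projection onto $\ker a$, and let $\pi_F$ be the projection onto $\ell_2(F)$, where $F$ is a large cube. For each $m$ with $m-S\subset F$, the equation $(af)(m)=0$ is a linear condition on $\pi_Ff$. These conditions are independent, because their lexicographically largest unknowns are distinct. Their number is $|F|-o(|F|)$. Since $\langle\Pi\delta_m,\delta_m\rangle=\tau(\Pi)$ for all $m$, we get
\[
|F|\,\tau(\Pi)=\trace(\pi_F\Pi\pi_F)\le\dim\pi_F(\ker a)=o(|F|).
\]
Hence $\Pi=0$. Thus the nonzero elements of $\cA$ are invertible in $\bU$, and the inclusion of $\cA$ extends to $\cD$.
\end{proof}

A Hermitian matrix $K$ is called \emph{strictly positive} if $K\ge\varepsilon I$ for some $\varepsilon>0$.

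\begin{lemma}\label{strict}
If $K\in\cA^{k\times k}$ is strictly positive, then $K=X^*X$ for a rectangular matrix $X$ over $\cA$.
\end{lemma}
\begin{proof}
Write $K=\sum_sK_sU^s$, where $K_s\in\CC^{k\times k}$. For a large cube $F$ put
\[
p(s)=\frac{|F\cap(F+s)|}{|F|},\qquad \widetilde K=\sum_{s:\,K_s\ne0}p(s)^{-1}K_sU^s .
\]
The matrix $\widetilde K$ is Hermitian and tends to $K$ as $F$ grows, so we may fix $F$ with $\widetilde K\ge0$. The block matrix $\Lambda$ with the entries
\[
\Lambda_{m,m'}=(\mathrm{id}\otimes\tau)\big((U^m)^*\widetilde KU^{m'}\big),\qquad m,m'\in F,
\]
is a compression of $\widetilde K$, and hence $\Lambda\ge0$. Since $(U^m)^*U^{m-m'}U^{m'}$ is a scalar,
\[
U^m\Lambda_{m,m'}(U^{m'})^*=p(m-m')^{-1}K_{m-m'}U^{m-m'} .
\]
Summing over $m,m'\in F$ gives $W^*\Lambda W=|F|K$, where $W$ is the block column with the entries $(U^m)^*I_k$. Take $X=|F|^{-1/2}\Lambda^{1/2}W$.
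\end{proof}

\begin{remark}\label{coset}
For a subgroup $L\subset\ZZ^n$, let $\cA_L$ be the span of the $U^m$ with $m\in L$. Every $a\in\cA$ has the form $\sum_\gamma U^\gamma a_\gamma$, where $\gamma$ runs over coset representatives and $a_\gamma\in\cA_L$. The part of $a^*a$ supported in $L$ is then $\sum_\gamma a_\gamma^*a_\gamma$. Therefore
\[
\cA_L\cap\Sigma(\cA)=\Sigma(\cA_L).
\]
\end{remark}

\section{Bounded fractions}\label{s3}
A bounded rational function on the ordinary two-torus may have a denominator whose zeros cannot be cancelled. We now show that nothing of the kind occurs when $d(\Theta)=1$. The proof uses a projection onto the graph of the fraction, a device familiar from the algebraic theory of feedback stabilization (see \cite{Qu}). Related rationality results for free groups can be found in \cite{DR} and \cite{Li2}.

\begin{theorem}\label{bounded}
Assume that $d(\Theta)=1$, and let $R\in\cD^{N\times k}$ be bounded. Then
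\begin{equation}\label{QP}
R=Q^{-1}P,
\end{equation}
where $P\in\cA^{N\times k}$ and where $Q\in\cA^{N\times N}$ is strictly positive. In particular, $\cD\cap\bM\subset\bA$.
\end{theorem}
\begin{proof}
Consider the homomorphism of left $\cA$-modules
\[
\Phi:\cA^{1\times N}\oplus\cA^{1\times k}\longrightarrow\cD^{1\times k},\qquad\Phi(x,y)=xR-y .
\]
Choose a nonzero $b\in\cA$ such that $Rb$ has entries in $\cA$. Right multiplication by $b$ embeds the range of $\Phi$ in $\cA^{1\times k}$. By Theorem \ref{brookes} the range is projective, and so $\ker\Phi$ is a direct summand.

A projection onto $\ker\Phi$ is right multiplication by a square matrix $E$ over $\cA$. The rows of $E$ lie in $\ker\Phi$, which means that
\[
E=\begin{pmatrix}S&SR\end{pmatrix},\qquad S\in\cA^{(N+k)\times N},\quad SR\in\cA^{(N+k)\times k}.
\]
Now choose a nonzero $b'\in\cA$ such that $b'R$ has entries in $\cA$. The rows of $b'\begin{pmatrix}I_N&R\end{pmatrix}$ lie in $\ker\Phi$, so they are fixed by $E$. Cancelling $b'$ and comparing the first $N$ columns, we obtain
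\[
\begin{pmatrix}I_N&R\end{pmatrix}S=I_N .
\]
Since $R$ is bounded, it follows that $I_N\le(1+\|R\|^2)S^*S$. Hence $Q=S^*S$ and $P=S^*(SR)$ have the required properties.
\end{proof}

\section{The removal of denominators}\label{s4}
A matrix is a sum of Hermitian squares precisely when it has the form $X^*X$ with $X$ rectangular. The following theorem therefore contains \eqref{CP} and \eqref{crit} as the case $k=1$.

\begin{theorem}\label{main}
Assume that $d(\Theta)=1$. For a Hermitian matrix $C\in\cA^{k\times k}$ the following statements are equivalent:
\begin{enumerate}
\item $C=X^*X$ for some matrix $X$ over $\cA$.
\item $C=R^*R$ for some matrix $R$ over $\cD$.
\item There are a matrix $P$ over $\cA$ and a number $\kappa\ge1$ such that
\[
P^*P\le C\le\kappa P^*P .
\]
\item $C=T^*KT$ for some matrices $T$ and $K$ over $\cA$, with $K$ strictly positive.
\end{enumerate}
\end{theorem}

The main step is to pass from (III) to (IV). Submodules of $\cA^{1\times k}$ need not be free, so we first prepare a substitute for division by a generator.

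\begin{lemma}\label{geninv}
Assume that $d(\Theta)=1$, and let $J$ be a submodule of the left module $\cA^{1\times k}$. Then there exist $T\in\cA^{\ell\times k}$ and $G\in\cD^{k\times\ell}$ such that:
\begin{enumerate}
\item The rows of $T$ generate $J$.
\item If the rows of a matrix $Y$ lie in $J$, then $YG$ has entries in $\cA$ and $YGT=Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\cA$ is Noetherian, there is a matrix $T$ satisfying (I). Since $J$ is projective, the surjection $x\mapsto xT$ from $\cA^{1\times\ell}$ onto $J$ has an $\cA$-linear right inverse $\rho$. The $\cD$-span of $J$ in $\cD^{1\times k}$ is $\cD\otimes_\cA J$. Hence $\rho$ extends $\cD$-linearly to this span, and then to all of $\cD^{1\times k}$. The extension is right multiplication by a matrix $G$, which satisfies (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (I)$\Rightarrow$(II) is trivial, and (IV)$\Rightarrow$(I) follows from Lemma \ref{strict}.

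\medskip\noindent(II)$\Rightarrow$(III). Since $R^*R=C$ is bounded, so is $R$. With the factorization \eqref{QP} we have $C=P^*Q^{-2}P$, and therefore
\[
\|Q\|^{-2}P^*P\le C\le\|Q^{-1}\|^2P^*P .
\]
It remains to rescale $P$.

\medskip\noindent(III)$\Rightarrow$(IV). Consider the set
\[
J=\{y\in\cA^{1\times k}\,:\,y^*y\le\mu C\text{ for some }\mu>0\}.
\]
It is a left $\cA$-module, because the elements of $\cA$ are bounded. A matrix $Y$ over $\cA$ has all its rows in $J$ if and only if $Y^*Y\le\mu C$ for some $\mu$. Let $T$ and $G$ be given by Lemma \ref{geninv}. The rows of $P$ lie in $J$, so $P$ is a left multiple of $T$. Together with (III) and the definition of $J$, this yields positive numbers $\varepsilon$ and $\kappa'$ such that
\begin{equation}\label{comp}
\varepsilon T^*T\le C\le\kappa'T^*T .
\end{equation}

We apply the statement (II) of Lemma \ref{geninv} three times. First, taking $Y=T$, we see that $e=TG$ has entries in $\cA$ and
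\begin{equation}\label{eT}
(I-e)T=0 .
\end{equation}
Next, $C^2\le\|C\|\,C$, so the rows of $C$ lie in $J$. Hence $CG$ has entries in $\cA$ and $CGT=C$. The matrix $K_0=G^*CG$, which a priori has entries in $\cD$, thus satisfies
\begin{equation}\label{TKT}
T^*K_0T=(GT)^*C=(CGT)^*=C .
\end{equation}
Multiplying \eqref{comp} by $G^*$ on the left and by $G$ on the right gives
\begin{equation}\label{K0}
\varepsilon e^*e\le K_0\le\kappa'e^*e .
\end{equation}
In particular, $Z=C^{1/2}G$ is bounded, because $Z^*Z=K_0$.

Finally, take $Y=G^*C=(CG)^*$. This matrix has entries in $\cA$, and $Y=Z^*C^{1/2}$. Therefore
\[
Y^*Y=C^{1/2}ZZ^*C^{1/2}\le\|Z\|^2C ,
\]
so the rows of $Y$ lie in $J$. We conclude that $K_0=YG$ has entries in $\cA$.

Now put
\[
K=K_0+\varepsilon(I-e)^*(I-e)\in\cA^{\ell\times\ell}.
\]
By \eqref{eT} and \eqref{TKT} we have $T^*KT=C$. By \eqref{K0},
\[
K\ge\varepsilon\big(e^*e+(I-e)^*(I-e)\big)\ge\frac{\varepsilon}{2}\,I .
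\]
This proves (IV).
\end{proof}

\begin{remark}
Clearing a common right denominator shows that (II) holds if and only if $b^*Cb$ is a sum of squares over $\cA$ for some nonzero $b\in\cA$. The theorem also gives a stability property: if $C$ is a sum of squares, then so is every Hermitian matrix $C'$ over $\cA$ with $C\le C'\le\kappa C$.
\end{remark}

\section{Commuting factors and general denominators}\label{s5}
We turn to the most general certificates of \cite{SS}. In the definition of $\cS_c$ we admit only nonzero multipliers, since otherwise this set would always contain $0$.

\begin{definition}\label{gendef}
The set $\Sigma_{nc}(\cA)$ is the smallest set of Hermitian elements of $\cA$ which contains $1$ and is closed under sums, under the maps $b\mapsto x^*bx$ with $x\in\cA$, and under products of commuting elements.

For a Hermitian $c\in\cA$, the set $\cS_c$ is the smallest set which contains $c$ and which, along with any element $b$, contains
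\begin{enumerate}
\item $x^*bx$, for every nonzero $x\in\cA$;
\item $sb$, for every nonzero $s\in\Sigma_{nc}(\cA)$ which commutes with $b$.
\end{enumerate}
We say that $c$ has a \emph{generalized certificate} if $\cS_c$ meets $\Sigma_{nc}(\cA)$.
\end{definition}

Each of the four types listed in the Introduction is a generalized certificate.

\begin{theorem}\label{general}
Assume that $d(\Theta)=1$. Then:
\begin{enumerate}
\item The product of two commuting elements of $\Sigma(\cD)$ belongs to $\Sigma(\cD)$.
\item $\Sigma_{nc}(\cA)=\Sigma(\cA)$.
\item A Hermitian element $c\in\cA$ has a generalized certificate if and only if $c\in\Sigma(\cA)$, that is, if and only if \eqref{crit} holds.
\end{enumerate}
\end{theorem}

Two ingredients enter the proof. One is a theorem of Witt \cite{Wi}: over a function field in one variable over $\RR$, a quadratic form of dimension at least three which is indefinite for every ordering has a nontrivial zero. The other is the following lemma, whose homological argument goes back to Resco \cite{Re}.

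\begin{lemma}\label{dep}
If $d(\Theta)=1$, then any two commuting elements $a,b\in\cD$ are algebraically dependent over $\CC$.
\end{lemma}
\begin{proof}
Suppose that they are independent. Let $\FF=\CC(a,b)\subset\cD$ and $\cR=\cD\otimes_\CC\FF$. The ring $\cR$ is an Ore localization of $\cA\otimes_\CC\FF$. Localization does not increase the global dimension (see \cite[Section 7.4]{MR}), so $\cR$ is hereditary by Theorem \ref{brookes}.

Both $\cD$ and $\FF$ are flat right modules over $\CC[a,b]$. Hence $\cR$ is a flat right module over $\CC[a,b]\otimes_\CC\CC[a,b]$, which is a polynomial ring in four variables. In this polynomial ring the elements
\[
\xi=a\otimes1-1\otimes a,\qquad\eta=b\otimes1-1\otimes b
\]
form a regular sequence. Their Koszul complex gives an exact sequence of left $\cR$-modules
\[
0\longrightarrow\cR\longrightarrow\cR^2\longrightarrow\cR,
\]
with the maps $r\mapsto(r\eta,-r\xi)$ and $(r,s)\mapsto r\xi+s\eta$. The range of the second map is projective, so the first map has a left inverse. This means that
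\begin{equation}\label{bez}
\eta u-\xi v=1\quad\text{for some }u,v\in\cR .
\end{equation}
On the other hand, the rule $x\cdot(y\otimes f)=fxy$ makes $\cD$ a right $\cR$-module, in which $1\cdot\xi=1\cdot\eta=0$. This contradicts \eqref{bez}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(I) Let $a,b\in\Sigma(\cD)$ be nonzero and commuting. The field $\RR(a,b)\subset\cD$ consists of Hermitian elements. Separating real and imaginary parts in a relation given by Lemma \ref{dep}, we see that its transcendence degree over $\RR$ is at most one. If the degree is zero, then $a$ and $b$ are positive numbers and there is nothing to prove.

Otherwise, consider the diagonal form with the coefficients $1,a,b,-ab$. Their product is $-(ab)^2$, so the form is indefinite for every ordering. By Witt's theorem,
\[
x_0^2+x_1ax_1+x_2bx_2=ab\,x_3^2
\]
for some $x_0,\dots,x_3\in\RR(a,b)$, not all zero. The three terms on the left are nonnegative in $\bU$, and at least one of them is nonzero unless $x_0=x_1=x_2=0$. Hence $x_3\ne0$. Dividing by $x_3^2$, we obtain $ab\in\Sigma(\cD)$.

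\medskip\noindent(II) By (I) and \eqref{CP}, the cone $\Sigma(\cA)$ has all the closure properties which define $\Sigma_{nc}(\cA)$. The inclusion $\Sigma(\cA)\subset\Sigma_{nc}(\cA)$ is clear.

\medskip\noindent(III) Only one direction needs a proof. Let $c\notin\Sigma(\cA)$, so that $c\notin\Sigma(\cD)$ by \eqref{CP}. We check that neither operation of Definition \ref{gendef} can move an element $b\notin\Sigma(\cD)$ into $\Sigma(\cD)$. For $b\mapsto x^*bx$ this holds because $x$ is invertible in $\cD$. For $b\mapsto sb$, note that $s\in\Sigma(\cD)$ by (II), and hence $s^{-1}=s^{-1}ss^{-1}\in\Sigma(\cD)$. If $sb$ were in $\Sigma(\cD)$, then by (I) so would be $b=s^{-1}(sb)$.

Thus $\cS_c$ is disjoint from $\Sigma(\cD)$, which contains $\Sigma_{nc}(\cA)$.
\end{proof}

\section{Tori with commuting monomials}\label{s6}
The next proposition shows that the hypothesis of Theorem \ref{bounded} is necessary, and that Theorem \ref{main} cannot be extended beyond $d(\Theta)=2$. Both examples are transplanted from commutative tori.

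\begin{proposition}\ 
\begin{enumerate}
\item If $d(\Theta)\ge2$, then $\cD\cap\bM\not\subset\bA$.
\item If $d(\Theta)\ge3$, then $\cA\cap\Sigma(\cD)\ne\Sigma(\cA)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(I) Let $u,v$ be commuting monomials whose exponents generate a subgroup $L$ of rank two. They generate copies of $C(\mathbb{T}^2)$ in $\bA$ and of $L_\infty(\mathbb{T}^2)$ in $\bM$. The element
\[
f=\frac{|1-u|^2}{|1-u|^2+|1-v|^2}
\]
belongs to $\cD\cap\bM$. The trace-preserving conditional expectation onto $L_\infty(\mathbb{T}^2)$ fixes $f$. It maps $\cA$ onto $\cA_L$, and hence $\bA$ into $C(\mathbb{T}^2)$. Since $f$ does not agree almost everywhere with a continuous function, $f\notin\bA$.

\medskip\noindent(II) Let $u_1,u_2,u_3$ be commuting monomials whose exponents generate a subgroup $L$ of rank three, and put $s_j=(u_j-u_j^*)/2i$. The Motzkin form
\[
g(x,y,z)=x^4y^2+x^2y^4+z^6-3x^2y^2z^2
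\]
is nonnegative on $\RR^3$ and is not a sum of squares of polynomials. The $s_j$ are Hermitian, commuting and algebraically independent, so Artin's theorem gives $c=g(s_1,s_2,s_3)\in\Sigma(\cD)$.

If $c\in\Sigma(\cA)$, then $c\in\Sigma(\cA_L)$ by Remark \ref{coset}. Thus $g(\sin t_1,\sin t_2,\sin t_3)$ is a sum of squares of real trigonometric polynomials. The lowest Taylor terms at the origin then express $g$ as a sum of squares of cubic forms, which is impossible.
\end{proof}

\section{The Harper operator}\label{s7}
We end with a family of elements for which the criterion can be made explicit. Let $n\ge2$ and $d(\Theta)=1$. Put $U=U_1$ and $V=U_2$, so that $VU=qUV$, where $|q|=1$ and $q$ is not a root of unity. Denote by $\cA_0$ the $*$-algebra generated by $U$ and $V$. For a real $\lambda\ne0$ the Harper operator is
\[
H=V+V^{-1}+\lambda(U+U^{-1}).
\]
By Lemma \ref{inj} it has no eigenvalues on $\ell_2(\ZZ^n)$, so its spectrum $\sigma(H)$ has no isolated points.

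\begin{theorem}\label{harper}
Let $f$ be a nonzero real polynomial. Then $f(H)$ has a generalized certificate if and only if $f\ge0$ on $\sigma(H)$ and every zero of $f$ in $\sigma(H)$ has even multiplicity.
\end{theorem}

We first establish an irreducibility property of the Harper equation.

\begin{lemma}\label{simple}
For every $E\in\CC$, the left ideal $\cA_0(H-E)$ of $\cA_0$ is maximal.
\end{lemma}
\begin{proof}
Let $\mathcal{O}=\CC[U,U^{-1}]$. Division with remainder shows that $N=\cA_0/\cA_0(H-E)$ is a free $\mathcal{O}$-module of rank two, with a basis formed by the classes of $1$ and $V$. Suppose that $N'$ is a nonzero proper $\cA_0$-submodule of $N$.

If $N'$ has rank two over $\mathcal{O}$, then $N/N'$ has finite dimension $p\ge1$ over $\CC$. Taking determinants in $VU=qUV$ gives $q^p=1$, which is false. So $N'$ has rank one. The $\mathcal{O}$-torsion of $N/N'$ is an $\cA_0$-submodule. Factoring it out, we obtain a quotient of $N$ which is a free $\mathcal{O}$-module $\mathcal{O}w$ of rank one.

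Since $V$ is invertible and normalizes $\mathcal{O}$, the vector $Vw$ also generates $\mathcal{O}w$. Hence, for some $\gamma\ne0$ and $j\in\ZZ$,
\[
Vw=\gamma U^jw,\qquad V^{-1}w=\gamma^{-1}q^jU^{-j}w .
\]
The class of $1$ in $\mathcal{O}w$ is $h(U)w$ for a nonzero Laurent polynomial $h$, and it is annihilated by $H-E$. That is,
\[
\gamma z^jh(qz)+\gamma^{-1}q^jz^{-j}h(z/q)+(\lambda z+\lambda z^{-1}-E)h(z)=0 .
\]
Let $r$ and $s$ be the lowest and the highest exponents in $h$. The highest power of $z$ in this equation can cancel only if $j=\pm1$. The coefficients of $z^{s+1}$ and $z^{r-1}$ then give
\begin{align*}
\gamma q^s=\gamma^{-1}q^{1-r}&=-\lambda\qquad\text{if }j=1,\\
\gamma^{-1}q^{-1-s}=\gamma q^r&=-\lambda\qquad\text{if }j=-1 .
\end{align*}
In both cases $q^{j(s-r+1)}=\lambda^2$. Since $\lambda^2>0$ and $|q|=1$, it follows that $q^{s-r+1}=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harper}]
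$(\Leftarrow)$ Write $f=g^2f_0$, where $g$ and $f_0$ are real and $f_0$ has no zeros in $\sigma(H)$. As $\sigma(H)$ has no isolated points, $f_0>0$ there. Hence $f(H)=g(H)f_0(H)g(H)$ is a sum of squares by Lemma \ref{strict}.

\medskip\noindent$(\Rightarrow)$ By Theorem \ref{general} and Remark \ref{coset}, we have $f(H)=\sum_ja_j^*a_j$ with $a_j\in\cA_0$. In particular, $f\ge0$ on $\sigma(H)$. Let $E\in\sigma(H)$ be a zero of $f$, and let $\varphi$ be a state of $\bA$ such that $\varphi(g(H))=g(E)$ for all polynomials $g$. The set
\[
\{a\in\cA_0\,:\,\varphi(a^*a)=0\}
\]
is a proper left ideal which contains $H-E$ and all the $a_j$. By Lemma \ref{simple}, $a_j=b_j(H-E)$ with $b_j\in\cA_0$. Thus
\begin{equation}\label{desc}
f(H)=(H-E)\,s\,(H-E),\qquad s=\sum_jb_j^*b_j .
\end{equation}
It follows that $0\le f(x)\le\|s\|(x-E)^2$ on $\sigma(H)$. Since $E$ is not isolated, $f(x)=(x-E)^2f_1(x)$ for a real polynomial $f_1$. Cancelling $H-E$ in \eqref{desc} shows that $f_1(H)=s$ is again a sum of squares in $\cA_0$. Repeating the argument, we find that the multiplicity of $E$ is even.
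\end{proof}

\begin{example}
Let $E_+=\max\sigma(H)$, and let $(E_1,E_2)$ be any bounded gap of $\sigma(H)$. The elements
\[
E_+-H\qquad\text{and}\qquad(H-E_1)(H-E_2)
\]
are nonnegative, and they become sums of squares after the addition of any $\varepsilon>0$. By Theorem \ref{harper}, neither has a certificate in any of the senses of \cite{SS}.
\end{example}

\begin{thebibliography}{99}
\bibitem{Ar} E. Artin, \emph{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 100--115.
\bibitem{BZ} F. P. Boca and A. Zaharescu, \emph{Norm estimates of almost Mathieu operators}, J. Funct. Anal. \textbf{220} (2005), 76--96.
\bibitem{Br} C. J. B. Brookes, \emph{Crossed products and finitely presented groups}, J. Group Theory \textbf{3} (2000), 433--444.
\bibitem{Ca} J. W. S. Cassels, \emph{On the representation of rational functions as sums of squares}, Acta Arith. \textbf{9} (1964), 79--82.
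\bibitem{Dr} M. A. Dritschel, \emph{On factorization of trigonometric polynomials}, Integral Equations Operator Theory \textbf{49} (2004), 11--42.
\bibitem{DR} G. Duchamp and C. Reutenauer, \emph{Un crit\`ere de rationalit\'e provenant de la g\'eom\'etrie non commutative}, Invent. Math. \textbf{128} (1997), 613--622.
\bibitem{El} G. Elek, \emph{On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc. \textbf{35} (2003), 236--238.
\bibitem{He} J. W. Helton, \emph{``Positive'' noncommutative polynomials are sums of squares}, Ann. of Math. (2) \textbf{156} (2002), 675--694.
\bibitem{Ja} V. A. Jategaonkar, \emph{A multiplicative analog of the Weyl algebra}, Comm. Algebra \textbf{12} (1984), 1669--1688.
\bibitem{JKV} A. Jindal, I. Klep and J. Vol\v{c}i\v{c}, \emph{Noncommutative rational Positivstellens\"atze with operator coefficients}, arXiv:2611.17493.
\bibitem{Li1} P. A. Linnell, \emph{von Neumann algebras and linear independence of translates}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3269--3277.
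\bibitem{Li2} P. A. Linnell, \emph{A rationality criterion for unbounded operators}, J. Funct. Anal. \textbf{171} (2000), 115--121.
\bibitem{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, Berlin, 2002.
\bibitem{MP} J. C. McConnell and J. J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) \textbf{38} (1988), 47--55.
\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, revised ed., Amer. Math. Soc., Providence, RI, 2001.
\bibitem{Mc} S. McCullough, \emph{Factorization of operator-valued polynomials in several non-commuting variables}, Linear Algebra Appl. \textbf{326} (2001), 193--203.
\bibitem{Oz} N. Ozawa, \emph{A substitute for Kazhdan's property (T) for universal nonlattices}, Anal. PDE \textbf{17} (2024).
\bibitem{Pf} A. Pfister, \emph{Multiplikative quadratische Formen}, Arch. Math. \textbf{16} (1965), 363--370.
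\bibitem{Qu} A. Quadrat, \emph{The fractional representation approach to synthesis problems: an algebraic analysis viewpoint. II. Internal stabilization}, SIAM J. Control Optim. \textbf{42} (2003), 300--320.
\bibitem{Re} R. Resco, \emph{Transcendental division algebras and simple Noetherian rings}, Israel J. Math. \textbf{32} (1979), 236--256.
\bibitem{SS} Yu. Savchuk and K. Schm\"udgen, \emph{Positivstellens\"atze for algebras of matrices}, Linear Algebra Appl. \textbf{436} (2012), 758--788; arXiv:1004.1529.
\bibitem{Sc1} C. Scheiderer, \emph{Sums of squares of regular functions on real algebraic varieties}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1039--1069.
\bibitem{Sc2} C. Scheiderer, \emph{Sums of squares on real algebraic surfaces}, Manuscripta Math. \textbf{119} (2006), 395--410.
\bibitem{Sm} K. Schm\"udgen, \emph{Noncommutative real algebraic geometry---some basic concepts and first ideas}, Emerging applications of algebraic geometry, IMA Vol. Math. Appl. \textbf{149}, Springer, New York, 2009, 325--350; arXiv:0709.3170.
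\bibitem{Ti} J.-P. Tignol, \emph{A Cassels--Pfister theorem for involutions on central simple algebras}, J. Algebra \textbf{181} (1996), 857--875.
\bibitem{Vo} J. Vol\v{c}i\v{c}, \emph{Hilbert's 17th problem in free skew fields}, Forum Math. Sigma \textbf{9} (2021), e61.
\bibitem{Wi} E. Witt, \emph{Theorie der quadratischen Formen in beliebigen K\"orpern}, J. Reine Angew. Math. \textbf{176} (1937), 31--44.
\end{thebibliography}
\end{document}
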